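\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{{\bf Rooted complete minors in quasi-line graphs \\ and claw-free graphs with a Kempe coloring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  In a Kempe coloring, any two color classes together induce a connected subgraph. Kriesell and Mohr showed that in a line graph every transversal of such a coloring is the set of roots of a complete minor. We prove the same for all quasi-line graphs and for all claw-free graphs of independence number at least four. The main step is that a quasi-line graph with a Kempe coloring of order $k$ contains $K_k$ unless it is the line graph of $K_k$.
\end{abstract}

Hadwiger's Conjecture~\cite{Hadwiger} asks for a clique minor of order $\chi(G)$ in every graph $G$. Reed and Seymour~\cite{RS} verified it for line graphs, and Chudnovsky and Fradkin~\cite{CF} extended their result to quasi-line graphs. A recent preprint~\cite{OpenAI} gives counterexamples of independence number at most $2$; in particular, these are claw-free.
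Kriesell~\cite{K} proposed a rooted variant. Suppose that a graph is colored with $k$ colors so that any two color classes induce a connected subgraph, as happens in every uniquely $k$-colorable graph. Then any $k$ vertices of different colors should lie in different branching sets of a clique minor of order $k$.
This holds for $k \leq 4$ (\cite{K}, based on~\cite{FW}), for $k=5$ if the prescribed vertices induce a connected graph~\cite{KM2}, and for uniquely colorable graphs without antitriangles~\cite{K}.
It fails in general, even without prescribed vertices~\cite{BKT,BHLN}, so one has to ask for which classes of graphs it is true.
The closest earlier result is the theorem of Kriesell and Mohr~\cite{KM} that it is true for line graphs. We extend their theorem to quasi-line graphs, and to all claw-free graphs having four pairwise nonadjacent vertices.

\medskip

\centerline{*}

Graphs are finite and simple, except that a line graph $L(H)$ may come from a loopless multigraph $H$. Undefined terms are as in~\cite{Diestel}. We write $x \sim y$ for adjacency, and $N(x)$ and $N[x]$ for the open and the closed neighborhood of $x$. Distinct vertices $x,y$ with $N[x]=N[y]$ are {\em twins}.
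A {\em clique} is a set of pairwise adjacent vertices, an {\em anticlique} is a set of pairwise nonadjacent ones, and $\alpha(G)$ is the largest order of an anticlique.
A {\em claw at} $x$ is formed by three pairwise nonadjacent neighbors of $x$. A graph is {\em claw-free} if it has no claw, and {\em quasi-line} if every neighborhood is the union of two cliques. Line graphs are quasi-line, and quasi-line graphs are claw-free.

A {\em coloring} of order $k$ is a partition of the vertex set into $k$ nonempty anticliques, called {\em classes} or {\em colors}. The subgraph induced by two classes is their {\em chain}, and in a {\em Kempe coloring} all chains are connected. Deleting a class from a graph with a Kempe coloring leaves a graph with a Kempe coloring.
A {\em clique minor} is a family of disjoint nonempty vertex sets, each inducing a connected subgraph, with an edge between any two of them.
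A family of disjoint sets is {\em traversed} by $T$, and $T$ is a {\em transversal} of it, if $T$ consists of exactly one element from each set.

\begin{theorem}
  \label{main}
  Let $G$ be a quasi-line graph, or a claw-free graph with $\alpha(G) \geq 4$. Then for every transversal $T$ of every Kempe coloring of $G$ there is a clique minor of $G$ traversed by $T$.
\end{theorem}

Together with the result from~\cite{K} on graphs without antitriangles, this settles the rooted problem for all uniquely colorable claw-free graphs with $\alpha \neq 3$. We derive Theorem~\ref{main} from two structural statements.

\begin{theorem}
  \label{clique}
  A quasi-line graph with a Kempe coloring of order $k$ has a clique of order $k$ or is isomorphic to $L(K_k)$.
\end{theorem}

\begin{theorem}
  \label{wheel}
  A claw-free graph with $\alpha \geq 4$ which has a Kempe coloring of order at least $5$ is quasi-line.
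\end{theorem}

Here are two families to which Theorem~\ref{main} applies.

(A) For $k \geq 4$ and $s \geq 3$, join two elements of $\mathbb{Z}_{sk}$ if their cyclic distance is less than $k$. The graph is quasi-line with $\alpha=s$, and the residue classes modulo $k$ form a Kempe coloring. It has no twins, and $\{0,1,2,3,k\}$ induces $K_5$ minus an edge, so it is not a line graph.

(B) Given a tournament, take two disjoint cliques with vertices $x^+$ and $x^-$, where $x$ ranges over the tournament, and join $x^+$ to $y^-$ if there is an arc from $y$ to $x$. This graph, taken from~\cite{K}, is quasi-line, and the sets $\{x^+,x^-\}$ form a Kempe coloring. It is not uniquely colorable if the tournament has a directed cycle.

\medskip

\centerline{*}

We start with three elementary lemmas on Kempe colorings.

\begin{lemma}
  \label{basic}
  Let $G$ be a claw-free graph with a Kempe coloring of order $k$.

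  (i) Every vertex has one or two neighbors in each class other than its own, and every chain is a path or a cycle. If a vertex of the class $C$ has only one neighbor in the class $C'$, then $|C| \geq |C'|$.

  (ii) If $\{u\}$ is a class, then $N[u]=V(G)$. If $u,v$ are twins, then $\{u\}$ and $\{v\}$ are classes.

  (iii) If $G$ is quasi-line and has no clique of order $k$, then $V(G)$ is not the union of two cliques, all classes have at least two vertices, and $G$ has no twins.
\end{lemma}

{\bf Proof.}
Chains are connected, bipartite, and claw-free, which gives (i). The first part of (ii) follows from (i), and the second holds because twins form a component of their chain.
If $V(G)$ is the union of two cliques, then either of them meets all classes of order $2$, and adding the classes of order $1$ gives a clique of order $k$. The rest of (iii) now follows from (ii), since $N[u]$ is the union of two cliques for every $u$.
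\hspace*{\fill}$\Box$

Given a partition of $V(G)$ into $V_1,V_2$, call a vertex {\em inner} if all its neighbors lie in its own part. If both parts have an inner vertex, then every class of a Kempe coloring meets both parts.

\begin{lemma}
  \label{cut}
  Let $G$ have a Kempe coloring of order $k$, and let $V_1,V_2$ be a partition of $V(G)$ such that every class meets both parts. If every edge between $V_1$ and $V_2$ lies in one of the cliques $Q_1,\dots,Q_t$, then $k \leq 2^t$.
\end{lemma}

{\bf Proof.}
For a class $C$, let $\sigma(C):=\{h:\, C \cap Q_h \cap V_1 \neq \emptyset\}$. The chain of two classes $C,C'$ has an edge $xx'$ between the parts, say with $x \in C \cap V_1$ and $x' \in C' \cap V_2$. If this edge lies in $Q_h$, then $C' \cap Q_h=\{x'\}$, so $h \in \sigma(C) \setminus \sigma(C')$. Hence $\sigma$ is injective.
\hspace*{\fill}$\Box$

Disjoint cliques $A,B$ form a {\em homogeneous pair} if every vertex outside $A \cup B$ is adjacent to all or none of $A$, and to all or none of $B$. A color is {\em shared} if it occurs in both $A$ and $B$.

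\begin{lemma}
  \label{pair}
  Let $A,B$ be a homogeneous pair in a graph with a Kempe coloring in which every class has at least two vertices. The following hold, also with $A,B$ exchanged.

  (i) At most one vertex of $A$ has a color that is not shared.

  (ii) If $a^*$ is such a vertex and $a \in A$, $b \in B$ have the same color, then $a^* \sim b$, and $a^*$ is the only neighbor of $a$ in the class of $a^*$.

  (iii) If at least two colors are shared, then all shared classes lie in $A \cup B$.
\end{lemma}

{\bf Proof.}
If $x,x'$ are distinct vertices of $A$, then no neighbor of $x$ outside $A \cup B$ has the color of $x'$, since it is adjacent to $x'$. The same holds for $B$.
Therefore two vertices contradicting (i) would form a component of their chain. In (ii), we get the second assertion, and $\{a,a^*\}$ would be a component of its chain if $a^* \not\sim b$. In (iii), no edge of the chain of two shared classes leaves $A \cup B$.
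\hspace*{\fill}$\Box$

\medskip

\centerline{*}

We use the structure theorem of Chudnovsky and Seymour for quasi-line graphs. Call a graph {\em fuzzy circular} if its vertex set can be partitioned into cyclically ordered nonempty cliques, the {\em blocks}, such that some family of sequences of distinct consecutive blocks, the {\em arcs}, has the following properties.

(F1) The two vertices of every edge lie in a common arc.

(F2) If two vertices of an arc are nonadjacent, then one lies in its first block and the other in its last block. In this case the arc is called {\em fuzzy}.

(F3) No block is an end block of two fuzzy arcs.

{\em Fuzzy linear} graphs are defined in the same way, with linearly ordered blocks. A {\em strip} is a fuzzy linear graph whose first and last block consist of single vertices $a \neq b$, its {\em ends}.
Take disjoint strips and partition the set of all their ends into groups. The {\em hub} of a group is the set of all vertices which are not ends and are adjacent to a member of the group. Deleting all ends and turning every hub into a clique produces a {\em composition} of the strips.

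\begin{theorem}~{\rm \cite{CS1,CS7}}
  \label{CS}
  Every connected quasi-line graph is fuzzy circular or a composition of strips.
\end{theorem}

In~\cite{CS1}, the vertices are mapped to a circle or a line on which certain intervals are given. Our blocks are the nonempty fibers of this map, and our arcs come from the intervals. We first treat the circular case.

\begin{lemma}
  \label{circle}
  A fuzzy circular quasi-line graph with a Kempe coloring of order $k$ has a clique of order $k$.
\end{lemma}

{\bf Proof.}
Let $G$ be a counterexample with $k$ minimal, so that Lemma~\ref{basic}(iii) applies. If a vertex $w$ outside a block $P$ is adjacent to some but not all of $P$, then $P$ and the block of $w$ are the end blocks of a fuzzy arc. Hence the end blocks of a fuzzy arc form a homogeneous pair by (F3). All other blocks are single vertices, as there are no twins.

Let $A$ be the first and $B$ the last block of a fuzzy arc, and suppose that they share at least two colors. By Lemma~\ref{pair}(iii), the shared classes lie in $A \cup B$. Deleting one of them leaves a fuzzy circular graph, which has a clique $K$ of order $k-1$. This clique contains a vertex of a shared color, by symmetry one in $A$. Let $A_0$ be the set of all vertices of $A$ with a shared color. Every vertex of $K$ whose color is not shared is adjacent to all of $A_0$: this follows from homogeneity if it is outside $A \cup B$, from Lemma~\ref{pair}(ii) if it is in $B$, and is clear if it is in $A$. These vertices and $A_0$ form a clique of order $k$, contradiction.

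So, by Lemma~\ref{pair}, either $|A|=|B|=1$, or
\[
A=\{a\} \mbox{ or } A=\{a,a^*\}, \qquad B=\{b\} \mbox{ or } B=\{b^*,b\},
\]
where $a,b$ have the only shared color, and $a^* \sim b$ and $b^* \sim a$ whenever $a^*$, $b^*$ exist. We refine the order of the blocks to a cyclic order of $V(G)$ by putting $a$ before $a^*$ and $b^*$ before $b$. Call the arc {\em critical} if $a^*$ and $b^*$ both exist and are nonadjacent, and let $G^*$ arise from $G$ by adding the edge $a^*b^*$ for every critical arc. Our coloring is a Kempe coloring of $G^*$, too. In $G^*$, two vertices of an arc are adjacent unless they are its very first and its very last vertex.

For an edge $uv$ of $G^*$, write $u \to v$ if $u$ precedes $v$ in some arc. We cannot have both $u \to v$ and $v \to u$. Otherwise, $u$ and $v$ would lie in different blocks $P$ and $Q$. By (F2), the blocks from $P$ up to but excluding $Q$ would form a clique of $G$, and so would the remaining ones, contrary to Lemma~\ref{basic}(iii).
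If $u \to v$, then the segment of the cyclic order from $u$ to $v$ is a clique of $G^*$, all of whose edges are directed forward. Thus $N^+[u]:=\{u\} \cup \{v:\, u \to v\}$ is a segment starting at $u$ and a clique of $G^*$. Likewise, $N^-[u]:=\{u\} \cup \{v:\, v \to u\}$ is a clique of $G^*$. Moreover, in the chain of two classes $C,C'$ in $G^*$, every edge leads from a vertex to its successor in the cyclic order of $C \cup C'$. As the chain is connected,
\begin{equation}
\label{succ}
\mbox{at most one vertex of $C \cup C'$ has no edge directed to its successor.}
\end{equation}

Let $s \geq 2$ be the smallest order of a class. Call the classes of order $s$ and their vertices {\em small}. Let $m$ be the number of small classes, and let $v_0,\dots,v_{sm-1}$ be the small vertices in cyclic order, with indices modulo $sm$. By (\ref{succ}), any two small classes alternate around the whole cycle, so $v_p$ and $v_q$ have the same color if and only if $p \equiv q \pmod m$. By Lemma~\ref{basic}(i), $v_p$ has two neighbors in every class that is not small. They are not both in $N^-[v_p]$, so $N^+[v_p]$ meets every such class.

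Call $p$ {\em good} if $v_{p+m-1} \in N^+[v_p]$. Then
\begin{equation}
\label{good}
\mbox{for every $p$, at least one of $p$ and $p+m$ is good.}
\end{equation}
This is trivial for $m=1$, and otherwise it is (\ref{succ}) for the classes of $v_{p-1}$ and $v_p$. We claim that
\begin{equation}
\label{crit}
\begin{array}{l}
\mbox{if $p$ is good, then some critical arc has $v_p$ in its first block} \\
\mbox{and $v_{p+m-1}$ in its last block.}
\end{array}
\end{equation}
Indeed, $N^+[v_p]$ contains all $k$ colors, so it is not a clique of $G$. Hence it contains $a^*$ and $b^*$, in this order, for some critical arc with end blocks $A,B$. The segment $N^+[v_p]$ lies in an arc, and by (F2) this arc begins with $A$ and ends with $B$. So $v_p \in A$, and $N^+[v_p]$ ends in $B$.
Write $C(x)$ for the class of $x$. By Lemmas~\ref{pair}(ii) and~\ref{basic}(i), $|C(a)| \geq |C(a^*)|$. In $G$, the neighbors of $a^*$ in $C(b^*)$ lie outside $A \cup B$ and are nonadjacent to $b^*$, hence to $b$. Two of them would form a claw at $a^*$ together with $b$, so there is only one, and $|C(a^*)| \geq |C(b^*)|$. Since $v_p \in \{a,a^*\}$ is small, so is $b^*$. Therefore the last small vertex of $N^+[v_p]$, which is $v_{p+m-1}$, lies in $B$. This proves (\ref{crit}).

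If $p$ is good, then $p+m-1$ is not good by (\ref{crit}) and (F3), and so $p-1$ is good by (\ref{good}). Since some index is good, all are, and yet $p+m-1$ is not good, contradiction.
\hspace*{\fill}$\Box$

{\bf Proof of Theorem~\ref{clique}.}

Suppose that $G$ has no clique of order $k$. Then $k \geq 2$, $G$ is connected, and Lemma~\ref{basic}(iii) applies. Every neighborhood is the union of two cliques of order at most $k-2$, so by Lemma~\ref{basic}(i) every vertex is an endvertex of at least two chains. Consequently, $4k \leq 2|V(G)| \leq 2{k \choose 2}$, that is, $k \geq 5$.

By Theorem~\ref{CS} and Lemma~\ref{circle}, $G$ is a composition of strips. Consider one of them, with ends $a,b$. Let $V_1$ be the set of its other vertices, let $V_2:=V(G) \setminus V_1$, and let $P,Q$ be the hubs of the (possibly equal) groups of $a,b$. Every edge between $V_1$ and $V_2$ lies in $P$ or in $Q$. We claim that, for $i \in \{1,2\}$,
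\begin{equation}
\label{thin}
\mbox{if $V_i \subseteq P \cup Q$, then $V_i \subseteq P \cap Q$ and $|V_i| \leq 1$.}
\end{equation}
Suppose that $V_i \subseteq P \cup Q$ contains a vertex $x$ outside, say, $Q$. Then $N[x] \subseteq P \cup (Q \cap V_i)$. The clique $P$ misses some color, so $x$ has a neighbor $y \in (Q \cap V_i) \setminus P$ of that color. In the same way, $y$ has a neighbor $x' \in (P \cap V_i) \setminus Q$ of a color missed by $Q$. All neighbors of $x'$ and $y$ lie in $P \cup Q$, which contains no further vertex of their two colors. So $\{x',y\}$ is a component of their chain, contradiction. Hence $V_i \subseteq P \cap Q$, and any two vertices of $V_i$ would be twins. This proves (\ref{thin}).

Assume that $V_1 \not\subseteq P \cup Q$. Then $V_1$ has an inner vertex. By Lemma~\ref{cut} and $k \geq 5$, $V_2$ has none, so $V_2 \subseteq P \cup Q$ and (\ref{thin}) applies to $V_2$.
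The set $X$ of neighbors of $a$ in $V_1$ consists of some initial blocks of $V_1$ and possibly a part of the next block. In the latter case, that block is an end block of a fuzzy arc starting at $a$, and of no other fuzzy arc. After deleting $a$, we may therefore split it into two blocks, the part in $X$ coming first, without violating (F1)--(F3). We do the same for the set $Y$ of neighbors of $b$ in $V_1$. As $X \cup Y \neq V_1$, the sets $X$ and $Y$ are disjoint. Now arrange the blocks of $V_1$ cyclically, inserting $V_2$, if it is nonempty, between the last and the first. Either $P=V_2 \cup X$ and $Q=Y \cup V_2$, or $P=Q=Y \cup V_2 \cup X$. Adding $P$ and $Q$ as arcs shows that $G$ is fuzzy circular, contrary to Lemma~\ref{circle}.

So, by (\ref{thin}), each strip contributes at most one vertex to $G$, and this vertex lies in the hubs of both ends. The two groups are different, for otherwise its closed neighborhood would be a clique containing all colors. Hence $G=L(H)$ for a loopless multigraph $H$ whose vertices are the groups with nonempty hub. As $G$ has no twins, $H$ is simple, and its maximum degree $\Delta$ is at most $k-1$.

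We finish with a count from~\cite{KM}. An edge $xy$ of $H$ meets edges of all other colors, so $d(x)+d(y) \geq k+1$. Thus $\Delta \geq (k+1)/2$, and every degree $d$ satisfies $k-\Delta<d \leq \Delta$. It follows that $d(k-d) \geq \Delta(k-\Delta)$, with equality only for $d=\Delta$. Any two classes form a path or a cycle in $H$, and a vertex of degree $d$ is an endvertex of $d(k-d)$ of these paths. Therefore,
\[
(\Delta+1)\,\Delta\,(k-\Delta) \;\leq\; \sum_{x \in V(H)} d(x)\,(k-d(x)) \;\leq\; k(k-1).
\]
The left hand side minus the right hand side equals $(k-1-\Delta)(\Delta^2-k)$, and $\Delta^2>k$. So $\Delta=k-1$ and equality holds throughout, which means that $H$ is $(k-1)$-regular on $k$ vertices.
\hspace*{\fill}$\Box$

\medskip

\centerline{*}

To pass from quasi-line graphs to claw-free graphs, we need a result of Fouquet.

\begin{lemma}~{\rm \cite{Fouquet}}
  \label{fouquet}
  In a connected claw-free graph with $\alpha \geq 3$, the neighborhood of every vertex is the union of two cliques or contains an induced $5$-cycle.
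\end{lemma}

The analysis of the vertices close to such a $5$-cycle is in the spirit of~\cite{LP,FOS}, and we include all that we need of it. The coloring enters only through Lemmas~\ref{basic} and~\ref{cut}.

{\bf Proof of Theorem~\ref{wheel}.}

Let $G$ be a counterexample, with a Kempe coloring of order $k \geq 5$. No vertex is adjacent to all others, so $G$ has no twins by Lemma~\ref{basic}(ii). By Lemma~\ref{fouquet}, some vertex $v$ has an induced cycle $r_1r_2r_3r_4r_5$ in its neighborhood; indices are taken modulo $5$. Let $N_1$, $N_2$, $R$ be the sets of vertices at distance $1$, $2$, and at least $3$ from $v$, and set $\rho(x):=\{i:\, r_i \in N[x]\}$.

If $x \in N_1$, then $\rho(x)$ consists of at least three consecutive indices, since there is no claw at $v$. If $y \in N_2$, then $\rho(y) \neq \emptyset$, because a neighbor of $y$ in $N_1$ is on the cycle or has two nonadjacent neighbors on it. Since there is no claw at $r_i$, every $i \in \rho(y)$ has $i-1$ or $i+1$ in $\rho(y)$, and we get the following two facts.

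(a) The neighbors of $r_i$ in $N_2$ form a clique.

(b) If $x \in N_1$ and $y \in N_2$ satisfy $\rho(x)=\{5,1,2\}$ and $\rho(y)=\{1,2\}$, then $x \sim y$. (Otherwise, $x,y,r_3$ form a claw at $r_2$.)

Furthermore, an index lies in $\rho(x)$ for at most two vertices $x$ of any anticlique. This implies:

(c) Let an anticlique contain $x,x' \in N_1$, and let each of $1,2,3,4$ lie in $\rho(y)$ for some $y \in N_2$ from this anticlique. Then $\rho(x),\rho(x')$ are $\{5,1,2\}$ and $\{3,4,5\}$ in some order.

Suppose that $G-R$ has an anticlique of order $4$. It has at most two vertices in $N[v]$ and, by (a), at most two in $N_2$, so it consists of $x,x' \in N_1$ and $y,y' \in N_2$. The four sets $\rho(\cdot)$ have at most $10$ elements in total, so $|\rho(y)|=|\rho(y')|=2$. By (a) and symmetry, $\rho(y)=\{1,2\}$ and $\rho(y')=\{3,4\}$, and now (c) and (b) give a contradiction. Hence {\em every anticlique of order $4$ meets $R$}. In particular, $R \neq \emptyset$.

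Let $Y$ be the set of vertices in $N_2$ with a neighbor in $R$, and set $V_2:=Y \cup R$ and $V_1:=V(G) \setminus V_2$. For $y \in Y$, the set $N(y) \cap V_1$ is a clique, as there is no claw at $y$. So $Y$ is the disjoint union of the sets $Y_i:=\{y \in Y:\, \rho(y)=\{i,i+1\}\}$, and $Y_i \cup Y_{i+1}$ is a clique by (a).

(d) All vertices of $Y_i$ have the same set $X_i$ of neighbors in $V_1$.

For suppose that $x \in V_1$ is adjacent to $y \in Y_i$ but not to $y' \in Y_i$. Then $x$ is not on the cycle and is adjacent to $r_i$ and $r_{i+1}$. Since $x,y',r_{i-1}$ is not a claw at $r_i$, we have $x \sim r_{i-1}$, and similarly $x \sim r_{i+2}$. But then $y,r_{i-1},r_{i+2}$ form a claw at $x$.

(e) Adjacent vertices $y \in Y_i$ and $y' \in Y_j$ with $i \neq j$ have the same neighbors in $R$.

For if $z \in R$ were adjacent to $y$ but not to $y'$, then $z,y',r_h$ would form a claw at $y$, where $h \in \rho(y) \setminus \rho(y')$.

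The vertex $v$ and the vertices of $R$ are inner for the partition $V_1,V_2$, so every class meets both parts. Every edge between the parts lies in one of the cliques $X_i \cup Y_i$ with $Y_i \neq \emptyset$. By Lemma~\ref{cut}, at least three of the $Y_i$ are nonempty. Up to symmetry, there are two cases.

Suppose first that exactly $Y_1,Y_2,Y_4$ are nonempty. Let $y_1 \in Y_1$, $y_2 \in Y_2$, and $y \in Y_4$. As $y,y_2,r_1$ is not a claw at $y_1$ and $y,y_1,r_3$ is not a claw at $y_2$, we have $y \sim y_1$ if and only if $y \sim y_2$. So $y$ is adjacent to all or none of $Y_1 \cup Y_2$. By (d) and (e), any two vertices of $Y_1$, or of $Y_2$, would be twins. Hence $Y_1=\{y_1\}$ and $Y_2=\{y_2\}$. After deleting the classes of $y_1$ and $y_2$, all edges between the parts lie in $X_4 \cup Y_4$, and Lemma~\ref{cut} yields $k-2 \leq 2$, contradiction.

Suppose now that $Y_1,Y_2,Y_3$ are nonempty. By (e), all vertices of $Y$ have the same set $Z$ of neighbors in $R$, and $Z$ is a clique since there is no claw at a vertex of $Y$. If $R \neq Z$, then some $z \in Z$ has a neighbor in $R \setminus Z$, and $Y$ is a clique since there is no claw at $z$. Lemma~\ref{cut}, applied to $R$, $V(G) \setminus R$, and the single clique $Y \cup Z$, then gives $k \leq 2$. So $R=Z$, and an anticlique of order $4$ has one vertex in $R$ and three in $V_1$.

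Let $w \in N_2 \setminus Y$ and $i \in \{1,2,3\}$. If $w$ is adjacent to one of $r_i,r_{i+1}$, then $w \in X_i$ by (a), and so $w$ is adjacent to both. Since $|\rho(w)| \geq 2$, it follows that $\rho(w) \supseteq \{1,2,3,4\}$ and $w \in X_1$. Thus $N_2 \setminus Y$ is a clique, and our three vertices in $V_1$ are some $w \in N_2 \setminus Y$ and $x,x' \in N_1$. By (c) and (b), one of $x,x'$ lies in the clique $X_1$ and is therefore adjacent to $w$, contradiction.
\hspace*{\fill}$\Box$

\medskip

\centerline{*}

It remains to construct the minors. We quote two known special cases.

\begin{lemma}
  \label{known}
  (i) {\rm \cite{K,KM2}} For every transversal $T$ of a Kempe coloring of order at most $4$ of any graph, there is a clique minor traversed by $T$.

  (ii) {\rm \cite[Lemma 4]{KM}} For $k \geq 3$ and every set $T$ of $k$ vertices of $L(K_k)$, there is a clique minor of $L(K_k)$ traversed by $T$.
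\end{lemma}

The following induction adapts the Menger argument of~\cite{KM}. Where that argument contracts one side of an edge cut, we turn a separating vertex set into a clique.

{\bf Proof of Theorem~\ref{main}.}

Let $k$ be the order of the coloring. By Lemma~\ref{known}(i) and Theorem~\ref{wheel}, it suffices to treat quasi-line graphs $G$ with $k \geq 5$. We use induction on $|V(G)|$. By Theorem~\ref{clique} and Lemma~\ref{known}(ii), we may assume that $G$ has a clique $U$ of order $k$. If there are $k$ disjoint $U$,$T$-paths, then their vertex sets form a clique minor traversed by $T$.

Otherwise, Menger's Theorem provides a set $S$ of fewer than $k$ vertices meeting all $U$,$T$-paths, and $|S|$ disjoint $U$,$T$-paths, each containing exactly one vertex of $S$. For $x \in S$, let $P_x$ be the part of the path through $x$ that leads from $U$ to $x$. Let $D$ be the vertex set of the component of $G-S$ containing $U \setminus S$. Then $D \cap T=\emptyset$ and $V(P_x) \subseteq D \cup \{x\}$. The sets $V(P_x)$ are pairwise adjacent, because they meet $U$.

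Take a class $C$ missed by $S$. Its vertex in $U$ lies in $D$, and its vertex in $T$ lies outside $D \cup S$. For every other class $C'$, the chain of $C,C'$ connects these two vertices, so it leaves $D$ through a vertex of $S \cap C'$. Therefore $S$ consists of exactly one vertex from each class other than $C$, and each vertex of $S$ has a neighbor in $D$.

Let $G'$ be obtained from $G-D$ by turning $S$ into a clique. Our coloring restricts to a coloring of $G'$ with transversal $T$. It is a Kempe coloring, since every passage of a two-colored path through $D$ can be replaced by an edge inside $S$. Moreover, $G'$ is quasi-line. The neighborhood of a vertex outside $S$ is the same set as in $G$ and has only gained edges. A vertex $x \in S$ has a neighbor in $D$ and there is no claw at $x$ in $G$, so its neighbors outside $D \cup S$ form a clique; its other neighbors in $G'$ form the clique $S \setminus \{x\}$.

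By induction, $G'$ has a clique minor traversed by $T$. Replacing each $x \in S$ that occurs in one of its sets by $V(P_x)$ gives a clique minor of $G$ traversed by $T$.
\hspace*{\fill}$\Box$

We do not know whether Theorem~\ref{main} extends to the remaining claw-free graphs, those with $\alpha \leq 3$ that are not quasi-line. Another approach would be needed there. The Schl\"afli graph is claw-free with $\alpha=3$, and its $27$ vertices split into nine anticliques any two of which induce a $6$-cycle, but its largest cliques have order $6$. So ``quasi-line'' cannot be weakened to ``claw-free'' in Theorem~\ref{clique}, and the bound on $\alpha$ in Theorem~\ref{wheel} is best possible.

\bigskip

\centerline{*}

\end{document}
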